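\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{fact*}{Fact}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\pr}[1]{\mathrel{\pi_{#1}}}

\title{Asylum Assignment with Unequal Burden-Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the assignment of asylum seekers to member states and wait times under burden-sharing quotas. Caspari and Khanna showed that the cumulative offer mechanism is stable and strategy-proof if all burden-sizes are equal. We replace this assumption by a necessary and sufficient condition. Divide the asylum seekers into the finest tiers on whose ranking all member states agree. A stable and strategy-proof mechanism exists for all quotas and capacities if and only if burden-sizes are equal within every tier of three or more. We also find the exact condition for stability alone, which depends on sums of burden-sizes. Both conditions can be checked in polynomial time, and one cumulative offer mechanism delivers each guarantee whenever any mechanism does. For given quotas and capacities, both existence questions are coNP-hard, even with a single family of two.
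\end{abstract}

\bigskip
\noindent\textbf{JEL Classification:} C62, C78, D47, J15

\bigskip
\noindent\textbf{Keywords:} Matching with Contracts, Stability, Strategy-Proofness, Asylum Assignment

\newpage

\section{Introduction}

An asylum application may come from one person or from a whole family. Either way it is one case for the authority that examines it, but the cost of reception differs. Member states that agree to share this cost will therefore want a family to count for more than an individual.

\citet{CK} propose a clearinghouse that assigns each application to a member state and a wait time. Their main result (Theorem~2) is that the asylum-seeker-proposing cumulative offer mechanism is stable and strategy-proof when all applications have the same burden-size. For unequal burden-sizes, they construct particular priorities under which these properties are unattainable (Theorem~3).

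\subsection{Counting Families}

These results leave a designer without an answer for most priority orders. The criteria that determine priorities and burden-sizes are likely to be fixed in advance, whereas quotas are renegotiated and processing capacities fluctuate. We therefore ask which burden-sizes and priorities guarantee a stable and strategy-proof mechanism whatever the quotas and capacities turn out to be. We answer this question completely, as well as the corresponding question for stability alone.

\subsection{Summary of Model and Analysis}

We keep the model and the member state choice rule of \citet{CK}. We add one instruction to the cumulative offer mechanism: the next offer is always made by the waiting asylum seeker who has the highest priority at a fixed reference state.

Theorem~\ref{thm:sp} is our main result. With at least two wait times, a stable and strategy-proof mechanism exists for all quotas and capacities exactly when each priority tier has equal burden-sizes or at most two members. The cumulative offer mechanism is then such a mechanism. Identical burden-sizes are one special case. Another is priority for larger families, for which \citet[Proposition~3]{CK} obtain only non-obvious manipulability (Corollary~\ref{cor:size}). Sufficiency follows by applying their theorem tier by tier. The main content is necessity, which extends their impossibility from selected priority profiles to every profile outside our condition.

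Theorem~\ref{thm:stable} shows that stability alone is guaranteed exactly when there is no \emph{relief chain}. This is a sequence of displacements by which a rejected asylum seeker lowers the burden of the state that rejected her. Here the problem does not split into parts with equal burden-sizes, and sufficiency needs a new argument.

One would also like a criterion for a single market, with its quotas and capacities given. Theorem~\ref{thm:hard} shows that no such criterion can be checked in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Related Literature}

The theory of matching with contracts \citep{HM} gives conditions on each choice rule separately. \citet{CK} use the substitutable completions of \citet{HK}. \citet{HKW} identify three conditions, among them observable substitutability, that are sufficient for a stable and strategy-proof mechanism and necessary in a maximal-domain sense. \citet{DE} reduce these to weak substitutability and weak size monotonicity for preferences that apply coherently across populations. Necessity in these papers means that a violation at one institution is harmful for \emph{some} choice rules of the others. We fix the priorities of all member states. Our conditions thus concern how the priority orders fit together, and they cover markets in which each of these forms of substitutability fails.

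Characterizing a property of a mechanism through the priority profile goes back to \citet{Ergin}, who does so for the efficiency of deferred acceptance. The three-person cycles in the proof of Theorem~\ref{thm:sp} are his, without the scarcity requirement.

With sizes and hard capacities, stable matchings can fail to exist, and deciding existence at a given preference profile is NP-complete \citep{MM}. \citet{DKT} develop mechanisms for refugee resettlement under such constraints. The closest precedent for our tiers is the generalised master list of \citet{BKLN}, which is sufficient for a stable matching to exist. \citet{EY} characterize robust strategy-proofness of a greedy cumulative offer mechanism, one school at a time, and show that priority by ascending size suffices under a one-dimensional resource constraint. Our setting differs from these in combining a soft quota with capacities for each wait time.

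\section{Model and Definitions}

A \textbf{market} consists of
\begin{enumerate}
\item finite sets of asylum seekers $A$, member states $M$, and wait times $W\subset\mathbb{R}_+$,
\item a positive integer burden-size $s(a)$ for each $a\in A$, with total $N=\sum_{a}s(a)$,
\item a strict priority order $\pi_m$ over $A$ for each $m\in M$, and
\item nonnegative integer quotas $q=(q_m)$ and capacities $r=(r_m^w)$ such that
\begin{equation}\label{eq:standing}
\sum_{m\in M}q_m\ge N\qquad\text{and}\qquad\sum_{w\in W}r_m^w\ge\max\{q_m,|A|\}\quad\text{for all }m\in M.
\end{equation}
\end{enumerate}
The phrase ``for all $(q,r)$'' always refers to those satisfying \eqref{eq:standing}. If $a\pr{m}b$, we say that $a$ is \emph{above} $b$ at $m$.

A \textbf{position} is a pair $(m,w)$, and a \textbf{contract} is a triple $(a,m,w)$. Each asylum seeker $a$ has a strict preference $P_a$ over all positions, and considers being unassigned worst. An \textbf{allocation} $Y$ is a set of contracts with at most one for each asylum seeker and at most $r_m^w$ for each position $(m,w)$. We write $Y_m$ for its contracts with $m$. The \textbf{load above $a$ at $m$} is the total burden-size of those who are assigned to $m$ and are above $a$ there.

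We write $a\to b$, and speak of an \emph{arc}, if $a$ is above $b$ at some state. We write $a\gg b$ if $a$ is above $b$ at every state. For distinct $a$ and $b$, exactly one of $a\to b$ and $b\gg a$ holds. A \textbf{path} is a sequence $v_0\to v_1\to\dots\to v_k$ of distinct asylum seekers.

\section{Member State Choice Rule}

Every state uses the rule axiomatized by \citet[Theorem~1]{CK}.

\medskip
\noindent\textbf{Member state choice rule} $\hat C_m$. Given a set of contracts, go through the asylum seekers in the order $\pi_m$. Stop once the total accepted burden-size is at least $q_m$. Until then, accept the current asylum seeker's contract with $m$ that has the shortest wait time among those with capacity left, if she has one.

\medskip
Deleting rejected contracts does not change the choice, and the decision on an asylum seeker does not depend on those below her.

Let $Y$ be an allocation with $\hat C_m(Y)=Y_m$, and let $x=(a,m,w)\notin Y$. By the definition of the rule, $x\in\hat C_m(Y\cup\{x\})$ if and only if
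\begin{enumerate}[label=(B\arabic*),leftmargin=3.5em]
\item the load above $a$ at $m$ is less than $q_m$,
\item fewer than $r_m^w$ asylum seekers above $a$ hold $(m,w)$, and
\item $a$ does not hold a shorter wait time at $m$.
\end{enumerate}

\section{Stable and Strategy-Proof Mechanisms}

A \textbf{mechanism} for a market maps preference profiles to allocations. We use the following properties.
\begin{itemize}
\item An asylum seeker \textbf{blocks} $Y$ with her contract $x$ at $m$ if she prefers $x$ to her assignment and $x\in\hat C_m(Y\cup\{x\})$. An allocation $Y$ is \textbf{stable} if $\hat C_m(Y)=Y_m$ for all $m$ and nobody blocks it.\footnote{The requirement $\hat C_m(Y)=Y_m$ is standard. \citet{CK} use it implicitly in their examples.} A mechanism is stable if it always selects a stable allocation.
\item A mechanism is \textbf{strategy-proof} if no asylum seeker can ever obtain a position she prefers by misreporting.
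\end{itemize}

\noindent\textbf{Ordered cumulative offer mechanism} $\varphi^c$. Fix any reference state $m_0$. Let $O^t$ be the set of contracts offered by time $t$, with $O^0=\varnothing$. The contracts in $\bigcup_m\hat C_m(O^t)$ are \emph{accepted} at time $t$, and their asylum seekers are \emph{held}.

\smallskip
\noindent\emph{Step $t+1$.}
\begin{enumerate}
\item The $\pi_{m_0}$-highest asylum seeker who is not held at time $t$ offers her best contract outside $O^t$. Adding it to $O^t$ gives $O^{t+1}$.
\item If everyone is held, or that asylum seeker has no contract left, the process instead stops and returns the accepted contracts.
\end{enumerate}
In general the output need not be an allocation. Our statements that $\varphi^c$ is stable include the claim that it is one. We use one result from the matching literature, stated here for our order of offers.

\begin{fact*}[\citealp{CK}, Theorem~2]
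In every market with identical burden-sizes, $\varphi^c$ is stable and strategy-proof.
\end{fact*}

\subsection{Stability with Strategy-Proofness}

\begin{itemize}
\item Two asylum seekers belong to the same \textbf{tier} if there is a path from each to the other.

The tiers can be numbered $A_1,A_2,\dots$ so that $a\gg b$ whenever $a$ is in an earlier tier than $b$. To find them, cut any priority order after every top segment that is common to all states.
\end{itemize}

\begin{thm}\label{thm:sp}
Fix $A$, $M$, $s$, $\pi$, and $W$ with $|W|\ge2$. The following are equivalent.
\begin{enumerate}[(i)]
\item In every tier with at least three members, all burden-sizes are equal.
\item For all $(q,r)$, the mechanism $\varphi^c$ is stable and strategy-proof.
\item For all $(q,r)$, some mechanism is stable and strategy-proof.
\end{enumerate}
The implication from (i) to (ii) holds for every $W$.
\end{thm}

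All proofs are in Appendix~\ref{app}. The next example shows that the order of offers matters.

\begin{ex}[The order of offers]\label{ex:order}
Two states $m,m'$ share the priority order $a-b-c$, so each tier is a singleton. Let $s(a)=s(c)=1$, $s(b)=2$, $q_m=2$ and $r_m^{w_1}=1$, with all other quotas and capacities large. Suppose $b$ offers $(m,w_1)$ first. Then $c$ offers $(m,w_2)$, is rejected, and is accepted by $m'$. If $a$ now offers $(m,w_1)$, she displaces $b$, and the first offer of $c$ is accepted too. Thus $\hat C_m$ violates both weak and observable substitutability, and $c$ holds two contracts. Under $\varphi^c$, both $a$ and $b$ are settled before $c$ makes an offer.
\end{ex}

Following \citet{CK}, an order $\pi_m$ satisfies \textbf{large burden-size priority} if $a\pr{m}b$ implies $s(a)\ge s(b)$, and \textbf{small burden-size priority} if it implies $s(a)\le s(b)$.

\begin{cor}\label{cor:size}
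If all states satisfy large burden-size priority, or all satisfy small burden-size priority, then $\varphi^c$ is stable and strategy-proof. In the first case this holds for every order of offers.
\end{cor}

\citet[Section~4.2.1]{CK} describe the mechanism as not strategy-proof in the first case, and the corollary corrects that remark. Their manipulation example (Example~6) is unaffected, since one of its states violates large burden-size priority.

\subsection{Stability Alone}

\begin{itemize}
\item A \textbf{chain at $m$} consists of distinct asylum seekers $v_0,\dots,v_k$ and states $m_1,\dots,m_k$ with $v_{j-1}\pr{m_j}v_j$ for each \emph{link} $j=1,\dots,k$. With $J=\{j:m_j=m\}$, we require that $v_j\pr{m}v_0$ for $j\in J$, and that $v_i\pr{m}v_j$ for $i<j$ in $J$. The \textbf{balance} of the chain is
\[
\sum_{j\in J}\bigl(s(v_{j-1})-s(v_j)\bigr).
\]
A \textbf{relief chain} is a chain, at any state, with negative balance.

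Think of $v_0$ as rejected by $m$ because its quota is reached. She displaces $v_1$ elsewhere, who displaces $v_2$, and so on. The balance is the resulting change in the load above $v_0$ at $m$.
\end{itemize}

\begin{thm}\label{thm:stable}
Fix $A$, $M$, $s$, $\pi$, and $W$ with $|W|\ge|A|$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is no relief chain.
\item For all $(q,r)$, the mechanism $\varphi^c$ is stable.
\item For all $(q,r)$ and all preferences, a stable allocation exists.
\end{enumerate}
The implication from (i) to (ii) holds for every $W$. Condition (i) can be checked in polynomial time.
\end{thm}

The difficulty is that one offer can displace several asylum seekers, so the process need not follow a chain. We show that, without relief chains, all reductions in the load above a rejected asylum seeker go back to the arrival of one large application. These reductions can be arranged along a single chain, and so the large application makes up for all of them.

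Unlike the condition in Theorem~\ref{thm:sp}, the absence of relief chains depends on more than the ranking of burden-sizes.

\begin{ex}[Sums of burden-sizes matter]\label{ex:sums}
Let $M=\{m,m'\}$, $s(a)=s(c)=1$, $s(b)=s(v)=3$, and
\[
\pi_m:\ d-v-a-b-c,\qquad\pi_{m'}:\ v-b-a-c-d.
\]
The chain $c,d,v,a,b$ at $m$, with states $m',m,m',m$, has balance $s(d)-5$. So for $s(d)=4$, stable allocations can fail to exist.

For $s(d)=5$ there is no relief chain. At $m'$, a negative term would require displacing $d$, who is ranked last. At $m$, the only negative term is $s(a)-s(b)=-2$. A chain that contains it starts with $c$, continues to $d$, and then has a link at $m$ that contributes at least $2$. Hence $\varphi^c$ is always stable. Since $A$ is a single tier, Theorem~\ref{thm:sp} shows that strategy-proofness cannot be guaranteed as well.
\end{ex}

\subsection{Fixed Quotas and Capacities}

\begin{thm}\label{thm:hard}
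It is coNP-hard to decide whether a given market has a stable and strategy-proof mechanism. It is also coNP-hard to decide whether it has a stable allocation at every preference profile. Both statements hold even if there are two wait times, one asylum seeker has burden-size $2$, and all others have burden-size $1$.
\end{thm}

A state with a small quota can carry only one link of a chain. Deciding whether a relief chain can be realized then involves allocating states to links, and this problem can encode satisfiability.

\section{Discussion}

\paragraph{Designing Priorities.}
Theorem~\ref{thm:sp} describes what it costs to count families by their size. States must agree on a ranking of groups, and each group of three or more must have one burden-size. Within a group, each state may use its own criteria. The groups need not be ranked by size, and a size may occur in many groups. For instance, states may rank first by a common measure of vulnerability, then by family size, and only then by national criteria.

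\paragraph{Wait Times and Preferences.}
Our positive results hold for any number of wait times. The converse statements use two wait times in Theorem~\ref{thm:sp} and up to $|A|$ in Theorem~\ref{thm:stable}. They also use the unrestricted preferences of \citet{CK}. We do not claim that the conditions remain necessary with fewer wait times, or if everyone must prefer shorter waits.

\section{Conclusion}

We have determined which burden-sizes and priorities guarantee stable asylum assignment, with and without strategy-proofness. For either guarantee, the designer loses nothing by using the ordered cumulative offer mechanism. For a single market, an efficiently checkable criterion would imply $\mathrm{P}=\mathrm{NP}$. We leave open whether, in a single market, some order of offers succeeds whenever any stable and strategy-proof mechanism exists.

\appendix
\section{Mathematical Appendix and Proofs}\label{app}

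\subsection*{Lemmas \ref{lem:regular}--\ref{lem:large}}

Call a run of the cumulative offer process \emph{regular} if, at every time, each accepted contract is the latest offer of its asylum seeker.

\begin{lem}\label{lem:regular}
A regular run ends in a stable allocation in which everyone is assigned.
\end{lem}

\begin{proof}
By regularity the output $Y$ is an allocation. Suppose $a$ has offered all her contracts and is not held. By \eqref{eq:standing}, every state has capacity left at some wait time. So every state has reached its quota, and $N-s(a)\ge\sum_mq_m$, contrary to \eqref{eq:standing}.

Deleting rejected contracts does not change a choice. Hence $\hat C_m(Y)=\hat C_m(Y\cup\{x\})=Y_m$ for every offered $x$. Every contract that an asylum seeker prefers to her assignment has been offered, so $Y$ is stable.
\end{proof}

Given a set $O$ of offers, call $(a,m,w)\in O$ \emph{seated} if fewer than $r_m^w$ asylum seekers above $a$ at $m$ have offered $(m,w)$. Let $\lambda_m(a)$ be the sum of $s(a')$ over all seated contracts $(a',m,w')$ with $a'\pr{m}a$. A seated contract $(a,m,w)$ is \emph{live} if $\lambda_m(a)<q_m$. We write $\lambda_m^t$ when $O=O^t$.

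We picture $(m,w)$ as having $r_m^w$ seats. A new offer that is seated either takes an empty seat or takes the seat of the lowest occupant. Thus successive occupants of a seat have increasing priority, and an offer without a seat never gains one.

\begin{lem}\label{lem:live}
If nobody has two live contracts in $O$, then the accepted contracts are exactly the live ones.
\end{lem}

\begin{proof}
Proceed down $\pi_m$, assuming the claim for those above $a$. If $\lambda_m(a)<q_m$, the accepted contracts above $a$ are exactly the seated ones. So the rule reaches $a$, and an offer of hers has capacity left exactly when it is seated. She has at most one such offer at $m$, and it is accepted. At the first $a$ with $\lambda_m(a)\ge q_m$, the accepted burden-size is $\lambda_m(a)$ and the rule has stopped. No contract from that point on is live.
\end{proof}

\begin{lem}\label{lem:large}
Suppose all states satisfy large burden-size priority, as they do if burden-sizes are identical. Then every run is regular, and the outcome does not depend on the order of offers.
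\end{lem}

\begin{proof}
An occupant of a seat can be replaced only by someone at least as large. So adding offers never lowers any $\lambda_m(a)$, and an offer that is not live stays so. By induction and Lemma~\ref{lem:live}, only latest offers are ever live, and the run is regular.

Let one run end with the offer set $O$. Suppose another run makes an offer outside $O$, and let $a$ make the first such offer. All the contracts she prefers to it lie in $O$. They are not live in a subset of $O$, and hence not live in $O$. They are her only offers in $O$, so she ends the first run unassigned, contrary to Lemma~\ref{lem:regular}. By symmetry, all runs make the same offers.
\end{proof}

\subsection*{Theorem \ref{thm:sp}}

A \emph{cycle} at $m$ is a triple $(a,b,c)$ with $a\pr{m}b\pr{m}c$ and $c\to a$.

\begin{lem}\label{lem:cycle}
If $s(a)=s(b)$ for every cycle $(a,b,c)$, then condition (i) of Theorem~\ref{thm:sp} holds.
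\end{lem}

\begin{proof}
Given a cycle $(a,b,c)$, a state that has $c$ above $a$ ranks the three as $(b,c,a)$, $(c,b,a)$ or $(c,a,b)$. In each case this triple is again a cycle. So all three members of a cycle have the same burden-size.

List a tier as $t_1,\dots,t_p$ in the order $\pi_m$, where $p\ge3$, and fix $i<p$. We show $s(t_i)=s(t_{i+1})$. There is an arc $t_k\to t_j$ with $j\le i<k$. If one such arc has $k>j+1$, the cycles $(t_j,t_l,t_k)$ for $j<l<k$ give the claim.

Otherwise the only such arc is $t_{i+1}\to t_i$, say at $m'$. If $i>1$, some arc enters $\{t_1,\dots,t_{i-1}\}$ from the rest of the tier. It must have the form $t_i\to t_j$. As $t_j\gg t_{i+1}$, the triple $(t_j,t_{i+1},t_i)$ is a cycle at $m'$. If $i=1$, some arc enters $\{t_1,t_2\}$ from the rest of the tier. It must have the form $t_k\to t_2$. As $t_1\gg t_k$, the triple $(t_2,t_1,t_k)$ is a cycle at $m'$.
\end{proof}

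\begin{proof}[Proof of Theorem~\ref{thm:sp}]
\textbf{(i) implies (ii).} Decisions on a tier do not depend on offers from later tiers. So $\varphi^c$ first runs on $A_1$ until all its members are held, and their contracts are then final. It next runs on $A_2$, and so on. Each tier faces a residual market, in which the capacity and quota used by earlier tiers have been subtracted and negative quotas are replaced by zero. This market again satisfies \eqref{eq:standing}.

If the tier has equal burden-sizes, the Fact and Lemma~\ref{lem:large} apply to its residual market. Otherwise it has two members. Give both burden-size $1$. Replace each positive residual quota by $2$ if it exceeds the true burden-size of the member ranked higher at that state, and by $1$ if not. This leaves all choice rules unchanged. The new quotas sum to at least $2$: either two residual quotas are positive, or one covers both members. So \eqref{eq:standing} holds, and the Fact and Lemma~\ref{lem:large} apply here too.

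The run on each tier is therefore regular and ends with all its members held. The whole run is regular, and its outcome is stable by Lemma~\ref{lem:regular}. No asylum seeker can affect the residual market of her own tier, so $\varphi^c$ is strategy-proof.

\medskip
\noindent Clearly (ii) implies (iii).

\medskip
\noindent\textbf{(iii) implies (i).} Suppose (i) fails. By Lemma~\ref{lem:cycle}, there are $a\pr{m}b\pr{m}c$ with $c\pr{m'}a$ and $s(a)\ne s(b)$. We may take $c$ to be the $\pi_m$-lowest asylum seeker who is above $a$ at $m'$. Choose $w_1<w_2$ and put
\[
e=(m,w_1),\quad f=(m,w_2),\quad e'=(m',w_1),\quad f'=(m',w_2).
\]
Give $e$ and $e'$ capacity $1$, every position with wait time $w_2$ capacity $N$, and all others capacity $0$. Let $q_m=\min\{s(a),s(b)\}+1$, and let all other quotas be $N$.

We describe a preference by a list of top positions. The list is followed by $f'$, then by $f$ if it is not listed, and then by the rest. Everyone other than $a,b,c$ has an empty list. Only $a$ and $c$ will list $e'$, and $a$ will always rank it first.

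In a stable allocation, anyone who holds neither a listed position nor $f'$ must hold $e'$, since otherwise she blocks with $f'$. The load above her at $m$ is then at least $q_m$, since otherwise she blocks with $f$. In particular, everyone at $m$ holds a listed position. Moreover,
\begin{equation}\label{eq:dagger}
\text{if $c$ is assigned to $m$, then $a$ holds $e'$.}
\end{equation}
Indeed, otherwise $e'$ is held by some $z\ne c$ above $a$ at $m'$. She does not list $e'$, so the load above her at $m$ is at least $q_m$. But $z\pr{m}c$ by the choice of $c$, so $m$ would not accept $c$.

\smallskip
\noindent\emph{Case 1: $s(a)<s(b)$.} Take the lists
\[
a:\ e'-e,\qquad b:\ e,\qquad c:\ f-e',
\]
and consider a stable allocation. If $c$ holds $f$, then $a$ holds $e'$ by \eqref{eq:dagger}, and so $b$ holds $e$. The load above $c$ is $s(b)\ge q_m$, a contradiction. If $c$ does not hold $f$, the load above her at $m$ is at least $q_m>s(a)$, so $b$ holds $e$. Then $a$ holds $e'$, since otherwise she blocks with $e$. Now $c$ blocks with $e'$. So no stable allocation exists.

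\smallskip
\noindent\emph{Case 2: $s(a)>s(b)$.} Consider three profiles:
\[
\begin{array}{c|lll}
 & a & b & c\\\hline
P^1 & e' & f & e-e'\\
P^2 & e'-f & f & e-e'\\
P^3 & e'-f & e-f & e-e'
\end{array}
\]
Suppose a mechanism is stable and strategy-proof. At $P^1$, asylum seeker $a$ is not at $m$. Since $s(b)<q_m$, stability gives $e$ to $c$, and $a$ holds $e'$ by \eqref{eq:dagger}. By strategy-proofness, $a$ also holds $e'$ at $P^2$, and so $b$ holds $f$ there. By strategy-proofness again, $b$ is assigned to $m$ at $P^3$.

Since $s(a)\ge q_m$, it follows that $a$ is not at $m$ at $P^3$. She holds $e'$, since otherwise she blocks with $f$. Also $b$ holds $e$, since otherwise she blocks with it. Then $c$ blocks with $e'$, a contradiction.
\end{proof}

\subsection*{Corollary \ref{cor:size}}

\begin{proof}
In either case burden-sizes are monotone along paths, and hence constant on tiers. Apply Theorem~\ref{thm:sp}, and Lemma~\ref{lem:large} for the last claim.
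\end{proof}

\subsection*{Theorem \ref{thm:stable}}

If there is no relief chain, then at every state $n$,
\begin{equation}\label{eq:T}
x\pr{n}y\pr{n}z\ \text{ and }\ z\to x\quad\Longrightarrow\quad s(x)\ge s(y),
\end{equation}
because $z,x,y$ is a chain at $n$ with balance $s(x)-s(y)$. The next lemma shows that priorities are tightly restricted whenever a rejection can lead to a larger application being displaced by a smaller one.

\begin{lem}\label{lem:structure}
Suppose there is no relief chain. Let $a\pr{m}b\pr{m}c$ with $s(a)<s(b)$, and suppose some path from $c$ to $a$ avoids $b$. Then there is $d$ with $c\to d$ and $d\pr{m}a$ such that, at every state $m'\ne m$, we have $b\pr{m'}a$ and the set
\[
D=\bigl(\{x:x\pr{m}b\}\cup\{b\}\bigr)\setminus\{d\}
\]
is a top segment of $\pi_{m'}$. In particular, $b\to a$.
\end{lem}

\begin{proof}
Take a shortest path $c=v_0\to\dots\to v_k=a$ avoiding $b$. By \eqref{eq:T}, $k\ge2$. Some arc $v_{j-1}\to v_j$ leads from below $b$ to above $b$ in the order $\pi_m$. By \eqref{eq:T}, $s(v_j)\ge s(b)>s(a)$.

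For $0\le i\le k-2$, minimality gives $v_{i+2}\gg v_i$. So some state ranks $v_{i+1},v_{i+2},v_i$ in this order, and some state ranks $v_{i+2},v_i,v_{i+1}$ in this order. Applying \eqref{eq:T} to both gives
\[
s(v_{i+1})\ge s(v_{i+2})\ge s(v_i).
\]
If $k\ge3$, these inequalities force $s(v_1)=\dots=s(v_k)$, contrary to $s(v_j)>s(a)$. Hence $k=2$ and $j=1$. With $d=v_1$, we have $c\to d\to a$, $d\pr{m}b$, and
\[
s(d)\ge s(b)>s(a)\ge s(c).
\]
Let $m^*$ be a state with $c\pr{m^*}d$. Necessarily $m^*\ne m$.

Consider $x\in D$ with $s(x)<s(b)$, and any $m'\ne m$. By \eqref{eq:T}, $x\gg y$ for every $y$ below $b$ at $m$. Also $x\pr{m'}d$, since otherwise $c,d,x,b$ is a relief chain at $m$. So $x$ is above all of $A\setminus D$ at $m'$. This applies to $x=a$. As $d\to a$, it follows that $d\pr{m}a$.

State $m^*$ thus ranks $a,c,d$ in this order. By \eqref{eq:T}, it cannot rank $b$ below $d$, because $s(c)<s(d)$ and $b\to c$. Nor can it rank $b$ between $a$ and $d$, because $s(a)<s(b)$ and $d\to a$. Hence $b\to a$.

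Finally, consider $x\in D$ with $s(x)\ge s(b)$. Then $x\to a$. We have just shown this for $x=b$, and for $x\ne b$ the order $a\pr{m}x\pr{m}b$ would violate \eqref{eq:T}. If $a\pr{m'}x$ for some $m'\ne m$, then $a$ is above both $x$ and $d$ at $m'$. Both are larger than $a$ and have arcs to $a$, which violates \eqref{eq:T}. So $x$ is above $a$, and hence above all of $A\setminus D$, at every $m'\ne m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
\textbf{(i) implies (ii).} By Lemmas~\ref{lem:regular} and~\ref{lem:live}, it suffices to show that only latest offers are ever live. Suppose this first fails at time $T$, for an offer by $c'$ to $m$. Before $T$, being held is the same as having a live contract.

The offer is seated at $T$, so it was seated but not live just before $c'$ made her next offer. Hence $\lambda_m(c')\ge q_m$ at that time. Let $c$ be the $\pi_m$-highest asylum seeker who makes an offer at some step $t+1\le T$ with $\lambda_m^t(c)\ge q_m$, and fix this $t$. Then
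\begin{equation}\label{eq:drop}
\lambda_m^T(c)\le\lambda_m^T(c')<q_m\le\lambda_m^t(c).
\end{equation}
Call an asylum seeker a \emph{mover} if she makes an offer in steps $t+1,\dots,T$, and call these offers \emph{moves}. We use two observations.
\begin{enumerate}[(a)]
\item Up to step $T$, nobody above $c$ at $m$ makes an offer while she occupies a seat at $m$. This follows from the choice of $c$. In particular, nobody above $c$ occupies two seats at $m$.
\item Every mover $x$ is reached from $c$ by a path of movers whose first moves occur in the order of the path. Indeed, if $x\ne c$ is not held at time $t$, then $c\pr{m_0}x$. If she is held, her contract can cease to be live only through an offer by someone above her at that state. So $y\to x$ for an earlier mover $y$, and the claim follows by induction.
\end{enumerate}

Consider the seats at $m$ that are occupied at time $t$ by asylum seekers above $c$. The \emph{gain} of such a seat is the burden-size of its occupant at $T$ minus that of its occupant at $t$. Successive occupants have increasing priority, so the total gain is at most $\lambda_m^T(c)-\lambda_m^t(c)$. By \eqref{eq:drop} it is negative.

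Let the seats with negative gain pass from $b_1,\dots,b_\ell$ at time $t$ to $a_1,\dots,a_\ell$ at time $T$, where $b_1\pr{m}\cdots\pr{m}b_\ell$. Each $a_j$ is a mover with $a_j\pr{m}b_j$ and $s(a_j)<s(b_j)$.

\smallskip
\noindent\emph{Step 1: Some path from $c$ to $a_j$ avoids $b_j$.} Let $S$ be the set reached from $c$ by paths avoiding $b_j$. By (a), $b_j$ does not move before losing her seat. By (b), the asylum seeker who takes it from her belongs to $S$. So a path within $S$ leads from below $b_j$ to above $b_j$ in $\pi_m$. By \eqref{eq:T}, there is $g\in S$ with $g\pr{m}b_j$ and $s(g)\ge s(b_j)>s(a_j)$.

Suppose $a_j\notin S$. Then $a_j\gg g$. By (b) there is a path from $c$ to $a_j$. It passes through $b_j$ and contains no member of $S$ afterwards. Thus a path from $b_j$ to $a_j$ avoids $g$. Lemma~\ref{lem:structure}, applied to $a_j\pr{m}g\pr{m}b_j$, gives $g\to a_j$, a contradiction.

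\smallskip
\noindent\emph{Step 2: One asylum seeker $d$ serves for all $j$.} By Step~1, Lemma~\ref{lem:structure} applies to each $(a_j,b_j,c)$. Let it give $d_j$ and $D_j$. Every $x\in D_j$ satisfies $x\gg c$. Since $c\to d_1$, we have $d_1\notin D_j$. But $d_1\pr{m}b_j$, so $d_j=d_1$. Write $d$ for this asylum seeker.

\smallskip
\noindent\emph{Step 3: Another seat gains at least $s(d)-s(v)$, for some $v\in D_1\setminus\{b_1\}$ below $d$ at $m$.} All members of $D_1$ are above $c$ at $m_0$, so they are held at time $t$. One of them, $a_1$, is a mover. Let $v$ be the first of them to move. The only way in which an outsider is above a member of $D_1$ is that the outsider is $d$ and the state is $m$. So $v$ is held by $m$ at time $t$. By (a) she loses her seat before moving, and she must lose it to $d$.

Let $u$ occupy this seat at time $T$. Suppose $s(u)<s(d)$. Then $u\pr{m}d$, so $u$ is a mover in $D_1$. Take a path from $c$ to $u$. Its last entry into $D_1$ is an arc $d\to x$ with $d\pr{m}x$, and the remainder avoids $d$. By Lemma~\ref{lem:structure}, applied to $u\pr{m}d\pr{m}x$, the other states rank $d$ above $u$. This is impossible, since $D_1$ is a top segment there.

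Hence $s(u)\ge s(d)$. Also $s(d)\ge s(v)$, by \eqref{eq:T} applied to $d\pr{m}v\pr{m}c$. The seat gains at least $s(d)-s(v)\ge0$. By (a), $v$ is none of the $b_j$, and so $v\pr{m}b_1$.

\smallskip
\noindent\emph{Step 4: There is a relief chain.} The total gain is at least
\[
\Delta=s(d)-s(v)+\sum_{j=1}^{\ell}\bigl(s(a_j)-s(b_j)\bigr),
\]
so $\Delta<0$. Take $m'$ with $c\pr{m'}d$. We have $b_j\pr{m'}a_j$ by Lemma~\ref{lem:structure}. We also have $a_j\pr{m'}b_{j+1}$, because $a_j\in D_j$ and $b_{j+1}\notin D_j$. Thus
\begin{equation}\label{eq:order}
b_1\pr{m'}a_1\pr{m'}b_2\pr{m'}a_2\pr{m'}\cdots\pr{m'}b_\ell\pr{m'}a_\ell.
\end{equation}
If $v\pr{m'}a_1$, then
\begin{equation}\label{eq:chain}
c,\ d,\ v,\ a_1,\ b_1,\ \dots,\ a_\ell,\ b_\ell
\end{equation}
are distinct. With states alternating between $m'$ and $m$, they form a chain at $m$ with balance $\Delta$. Otherwise $v=a_1$ or $a_1\pr{m'}v\pr{m'}d$. Since $d\to a_1$, \eqref{eq:T} gives $s(a_1)\ge s(v)$. Then $c,d,b_1,a_2,b_2,\dots,a_\ell,b_\ell$ is a chain at $m$ with balance $\Delta-s(a_1)+s(v)\le\Delta$. Either case contradicts (i).

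\medskip
\noindent Clearly (ii) implies (iii).

\medskip
\noindent\textbf{(iii) implies (i).} Suppose there is a relief chain at $m$. Choose one with $v_0$ as low as possible in $\pi_m$, and subject to this with the fewest links. Consecutive links use different states, since otherwise they could be merged without changing the balance. Every proper initial part has nonnegative balance. Hence $k\in J$, and links $j,\dots,k$ contribute a negative amount for every $j$. Also $1\notin J$. If $|M|=2$, then $J$ consists of the even indices, and all of $v_1,\dots,v_k$ are above $v_0$ at $m$.

Choose wait times $w_1<\dots<w_{k+1}$. Put $p_0=(m,w_{k+1})$ and $p_j=(m_j,w_j)$ for $1\le j\le k$. Give $p_1,\dots,p_k$ capacity $1$, every position with wait time $w_{k+1}$ capacity $N$, and all others capacity $0$. Let
\[
q_m=\sum_{j\in J}s(v_j)>\sum_{j\in J}s(v_{j-1}),
\]
and let all other quotas be $N$. Call the positions $(n,w_{k+1})$ with $n\ne m$ \emph{fallbacks}. For $j<k$, let $v_j$ list $p_j-p_{j+1}$. Let $v_k$ list $p_k$, and let all other lists be empty. Each list is followed by the fallbacks, then by $p_0$ if it is not listed, and then by the rest.

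Suppose a stable allocation exists. Call $z$ a \emph{stray} if she holds neither a listed position nor a fallback. She does not block with any fallback, so $|M|=2$ and she is assigned to the state other than $m$. She does not block with $p_0$, so the load above her at $m$ is at least $q_m$. In particular, everyone at $m$ holds a listed position.

\smallskip
\noindent\emph{Case 1: $v_0$ holds $p_0$.} The load above $v_0$ at $m$ is less than $q_m$. So every stray is below $v_0$ at $m$, and no member of the chain is a stray. By the definition of $q_m$, some $v_j$ does not hold $p_j$. Take the least such $j$. For $v_j$ and $p_j$, condition (B1) holds. So does (B3), because she is not a stray and consecutive links use different states. Hence $p_j$ is held by some $z$ above $v_j$ at $m_j$. As $v_{j-1}$ holds $p_{j-1}$, this $z$ is a stray, and $m_j\ne m$. Then $z,v_j,\dots,v_k$ is a relief chain at $m$ that starts below $v_0$, a contradiction.

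\smallskip
\noindent\emph{Case 2: $v_0$ does not hold $p_0$.} She is not at $m$ and does not block with $p_0$. So the load above her is at least $q_m>\sum_{i\in J}s(v_{i-1})$, and some $v_j$ holds $p_j$. Take the least such $j$. Then $v_{j-1}$ holds no listed position. She prefers $p_j$, and (B2) holds for it.

If $j\in J$ or $j-1\in J$, every $v_i$ with $i\in J$ and $i\ge j$ is below $v_{j-1}$ at $m$. In that event the load above $v_{j-1}$ at $m$ is at most $\sum_{i\in J}s(v_{i-1})<q_m$. This gives (B1) for $p_j$ when $j\in J$, and (B1) is automatic otherwise. So (B3) must fail, which means that $j\ge2$ and $v_{j-1}$ is a stray. Then $|M|=2$, so one of $j,j-1$ is in $J$. The load above $v_{j-1}$ at $m$ is therefore less than $q_m$, which is impossible for a stray.

\medskip
\noindent\textbf{Checking (i).} The proof of (ii) excluded only two kinds of relief chain: those with at most three links, and alternating chains of the form \eqref{eq:chain} that satisfy \eqref{eq:order}. (The second chain in Step~4 has this form, with $b_1$ in the role of $v$.) Since (ii) implies (i), it suffices to search for these two kinds. The first can be enumerated.

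For the second, enumerate $m\ne m'$ and $c,d,v$ with $d\pr{m}v\pr{m}c\pr{m'}d$. Form a directed graph whose nodes are the pairs $(a,b)$ from $A\setminus\{c,d,v\}$ with $a\pr{m}b$, $v\pr{m}b\pr{m}c$ and $b\pr{m'}a$. Give node $(a,b)$ weight $s(a)-s(b)$. Join $(a,b)$ to $(a',b')$ if $a\pr{m'}b'$ and $b\pr{m}b'$. The graph is acyclic. A relief chain of the second kind exists exactly when some path starting at a node with $v\pr{m'}a$ has weight below $s(v)-s(d)$. This is a shortest path problem.
\end{proof}

\subsection*{Theorem \ref{thm:hard}}

\begin{proof}
Satisfiability is NP-complete for formulas in conjunctive normal form in which each variable occurs at most three times \citep{Tovey}. After eliminating pure literals and renaming, each variable has one negative occurrence and one or two positive ones. We build a market that has no stable allocation at some profile if the formula is satisfiable, and in which $\varphi^c$ is stable and strategy-proof if it is not. This proves both claims.

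\medskip
\noindent\textbf{A covering problem.} Divide a segment $[0,L]$ into unit intervals. First comes one for each clause, then a spacer, and then a block for each variable with one unit for each positive occurrence. Form the following \emph{menus} of intervals. The menu of a positive occurrence contains its clause interval and its own unit. The menu of a negative occurrence contains its clause interval and the whole block of its variable. One further menu contains only the spacer. Intervals in the same menu are disjoint.

If the formula is satisfiable, we can tile $[0,L]$ using at most one interval per menu. Take the spacer, the block of each true variable, and the separate units of each false variable. Then take each clause interval from the menu of a true literal. Conversely, given a cover that uses at most one interval per menu, call a variable true if its negative menu supplies its block. Each clause interval must then be supplied by a true literal, so the formula is satisfiable.

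Place a second copy of the construction, with its own menus, on $[L,2L]$.

\medskip
\noindent\textbf{The market.} There is an asylum seeker $v_j$ of \emph{level} $j$ for each $0\le j\le2L$. There is also $b$, of level $2L$, and there are $K=2L+2$ \emph{fillers} of level $0$. Let $s(b)=2$, and let all other burden-sizes be $1$. The base order is
\[
v_{2L}-b-v_{2L-1}-\dots-v_1-\text{fillers}-v_0.
\]
The reference state $m_0$ and a state $m_\infty$ use this order, with quotas $K+2$ and $N$. Each menu is a state with quota $1$. Its order is obtained from the base order by moving $v_i$ directly above $v_j$, for each interval $[i,j]$ in the menu. There are two wait times $w_1<w_2$. Every state has capacity $N$ at $w_2$. At $w_1$, state $m_0$ has capacity $1$ and the others have capacity $0$. We identify each state other than $m_0$ with its position at $w_2$.

\medskip
\noindent\textbf{The formula is satisfiable.} Take a tiling with endpoints $0=j_0<\dots<j_k=2L$, supplied by distinct menus $n_1,\dots,n_k$. Use the lists
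\begin{gather*}
v_0:\ (m_0,w_2)-n_1,\qquad v_{j_i}:\ n_i-n_{i+1}\quad(0<i<k),\qquad v_{2L}:\ n_k-(m_0,w_1),\\
b:\ (m_0,w_1),\qquad\text{fillers}:\ (m_0,w_2).
\end{gather*}
All other lists are empty, and everyone ranks $m_\infty$ next. In a stable allocation, everyone holds a listed position or $m_\infty$. All fillers are at $m_0$, as the load above a filler is at most $K+1$.

If $v_0$ is at $m_0$, then successively each $v_{j_i}$ holds $n_i$, and $b$ holds $(m_0,w_1)$. The load above $v_0$ is $K+2$, a contradiction. If $v_0$ is not at $m_0$, then successively each $v_{j_{i-1}}$ holds $n_i$, and $v_{2L}$ holds $(m_0,w_1)$. The load above $v_0$ is $K+1$, so she blocks. No stable allocation exists.

\medskip
\noindent\textbf{The formula is not satisfiable.} For $\epsilon\in\{0,1\}$, let $H_\epsilon$ be the market obtained by setting $s(b)=1$ and $q_{m_0}=K+2-\epsilon$. By the Fact and Lemma~\ref{lem:large}, $\varphi^c$ is strategy-proof in $H_\epsilon$ and its runs are regular. For $h\in\{0,L\}$, let $t_h$ be the first time at which everyone of level greater than $h$ is held. Only these asylum seekers make offers up to $t_h$. We claim that in $H_\epsilon$,
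\begin{equation}\label{eq:frozen}
\text{nobody of level at least $h+L$ loses her contract after $t_h$.}
\end{equation}

Let $\rho$ be the largest level of anyone who has been without an accepted contract at some time since $t_h$. Initially $\rho=h$. When $\rho$ rises to $j$, someone of level $j$ loses the contract she has held since $t_h$. The cause is an offer by someone of level at most $\rho$ who is above her at that state. So the state is a menu with an interval containing $[\rho,j]$. A menu holds at most one contract at $t_h$, and so accounts for at most one rise. If $\rho$ reached $h+L$, we would have a cover of $[h,h+L]$ with at most one interval per menu. This proves \eqref{eq:frozen}.

All states other than $m_0$ have the same choice rule in the true market, in $H_0$ and in $H_1$. The asylum seekers of positive level have total burden-size at most $K$, so they cannot reach the quota of $m_0$. The three runs therefore coincide up to $t_0$. Let $\epsilon=1$ if $b$ is held by $m_0$ at $t_0$, and $\epsilon=0$ otherwise. By \eqref{eq:frozen}, neither $v_{2L}$ nor $b$ makes a later offer in $H_\epsilon$. They are the top two at $m_0$, and they leave the same quota to the others in $H_\epsilon$ and in the true market. These two runs thus coincide throughout. By Lemma~\ref{lem:regular}, $\varphi^c$ is stable in the true market.

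By \eqref{eq:frozen} with $h=0$, an asylum seeker of level at least $L$ receives the contract she holds at $t_0$. At every profile this is also her assignment in $H_0$, so she cannot manipulate. An asylum seeker of lower level makes no offer up to $t_L$. By \eqref{eq:frozen} with $h=L$, the contract of $b$ is final at that time, so her report does not affect $\epsilon$. She faces the mechanism of the same market $H_\epsilon$ whatever she reports, and cannot manipulate either.
\end{proof}

\end{document}
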